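\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\Ceil}{\texttt{Ceiling}}
\newcommand{\Bias}{\texttt{Biased}}
\newcommand{\Core}{\texttt{Core}}

\begin{document}

\title[Vervaat perpetuities in constant expected time]
{Perfect simulation of Vervaat perpetuities in constant expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a perfect sampler for the Vervaat perpetuities whose running time has
bounded mean and exponential tails, uniformly over the parameter
$0<\beta<\infty$. Earlier bounds grow at least linearly in~$\beta$. We also
find the optimal order of the expected running time when only uniform draws,
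comparisons, and the four arithmetic operations are permitted: it is
$\ln\ln\beta$ for large~$\beta$ and $\ln(1/\beta)$ for small~$\beta$.
\end{abstract}

\maketitle

\section{Introduction, background, and motivation}
\label{S:intro}

\subsection{Vervaat perpetuities}
\label{S:facts}

Fix $0<\beta<\infty$ and let $W,W_1,W_2,\dots$ be independent copies of
$U^{1/\beta}$. Here and below $U$ is uniform on $(0,1)$. The \emph{Vervaat
perpetuity}~\cite{Vervaat} with parameter~$\beta$ is
\[
Y=W_1+W_1W_2+W_1W_2W_3+\cdots .
\]
The case $\beta=1$ is the Dickman distribution, familiar from number theory and
from the analysis of {\tt Quickselect}; see~\cite{HT}. We may write
\begin{equation}
\label{fix}
Y=W(1+Y'),
\end{equation}
where $Y'$ is a copy of~$Y$ independent of~$W$. Three standard facts will be
used.
\begin{enumerate}
\item[(i)] The products $W_1\cdots W_k$ form a Poisson process of intensity
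$\beta/t$ on $(0,1)$. Hence parameters add when independent Vervaat
perpetuities are added.
\item[(ii)] The mean of~$Y$ is~$\beta$ and its variance is~$\beta/2$.
\item[(iii)] By~\eqref{fix}, the distribution function~$F$ and the density~$f$
of~$Y$ satisfy
\[
F(y)=F(y-1)+y^\beta G(y),\qquad f(y)=\beta y^{\beta-1}G(y),
\]
where $G(y):=\EE[(1+Y)^{-\beta}\one(1+Y>y)]$. So $f$ is positive and continuous
on $(0,\infty)$, is proportional to $y^{\beta-1}$ on $(0,1]$, and satisfies
\begin{equation}
\label{volterra}
f(y)=\frac{\beta}{y}\,Z(y),\qquad\text{where } Z(y):=F(y)-F(y-1).
\end{equation}
\end{enumerate}

\subsection{The simulation problem}

The task is to produce a variate with exactly the law of~$Y$. As is customary,
real numbers are stored exactly and each operation has unit cost. In the
\emph{arithmetic model}, an algorithm starts from the numbers $0$, $1$,
and~$\beta$. It may draw independent uniform variates, add, subtract, multiply,
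divide, and branch on comparisons. This is a literal reading of a challenge of
Devroye recorded in~\cite{FH}. The \emph{elementary model} also provides
$\exp$ and $\ln$, and therefore powers. The algorithms of~\cite{FH,CH} are
stated in the elementary model. Neither model provides integrals.

\subsection{A quick review of earlier methods}

Devroye~\cite{Dev01} gave a rejection algorithm based on successive
approximations to~$f$. Fill and Huber~\cite{FH} used dominated coupling from the
past for the chain suggested by~\eqref{fix}. Their main theorem shows that the
expected number of steps is $e^{\beta\ln\beta+\Theta(\beta)}$ as
$\beta\to\infty$. Devroye and Fawzi~\cite{DF} reduced the cost for $\beta=1$,
and Cloud and Huber~\cite{CH} obtained the bound $O(\beta\ln\beta)$.
Chi~\cite{Chi} and Dassios, Qu, and Lim~\cite{DQL} gave methods based on
infinite divisibility. The last of these follows a subordinator up to
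time~$\beta$, one renewal at a time, and is reported to be much faster than its
predecessors.

By fact~(i), expected time $O(\beta)$ can be had by adding $\lceil\beta\rceil$
variates with parameter at most~$1$. We know of no earlier sampler with
expected time~$o(\beta)$.

\subsection{Our approach}

We remove the dependence on~$\beta$ altogether. In the elementary model, our
algorithm draws at most $5300$ uniform variates on average, whatever the value
of~$\beta$, and its running time has uniformly exponential tails
(Theorem~\ref{T:main}). It never evaluates or approximates~$f$. In the
arithmetic model, a version of it runs in expected time of order
\begin{equation}
\label{ell}
\ell(\beta):=1+\ln^+(1/\beta)+\ln^+\ln^+\beta ,
\end{equation}
and we prove that no algorithm does better, for any~$\beta$
(Theorem~\ref{T:arith}). Thus the order of the optimal expected running time is
determined in both models over the whole parameter range.

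The chain $y\mapsto W(1+y)$ needs at least order~$\beta$ steps to forget its
starting point, so we do not run it. Instead we use three observations.
\begin{enumerate}
\item[1.] The law of~$Y$ \emph{conditioned on a window} $(x-1,x]$ is easy to
sample when $x\le 5\beta/4$. With probability more than $1/2$ it is an explicit
power law, and otherwise it is obtained from the next window down. The
resulting recursion can be made subcritical.
\item[2.] A smoothed version of~$f$ is dominated by a constant multiple of the
gamma density with shape $\beta+1$. The acceptance probability is the
probability that a certain Poisson process is empty, and window samples at a
few random locations decide that event.
\item[3.] To the right of $6\beta/5$, equation~\eqref{volterra} is a
contraction. So the right tail can be grown from the rest of the distribution
by a short random walk.
\end{enumerate}

\subsection{Outline}

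Section~\ref{S:window} constructs the window sampler and Section~\ref{S:gamma}
establishes the gamma domination. The algorithm is assembled in
Section~\ref{S:algo} and analyzed in Section~\ref{S:time}.
Section~\ref{S:arith} treats the arithmetic model, and Section~\ref{S:lit}
discusses related work.

\section{The window sampler}
\label{S:window}

For $v>u^+$, let $\Pow(u,v)$ be the law with density proportional to
$y^{\beta-1}$ on $(u^+,v]$. It can be sampled by inversion from one uniform
variate. For $x>0$, let $\mu_x$ be the law of~$Y$ given $x-1<Y\le x$, and put
\[
p_x:=\PP(xW>x-1)=1-(1-1/x)_+^\beta .
\]
In the notation of~\eqref{fix}, call $S:=\min(x,1+Y')$ the \emph{ceiling}.

\begin{proposition}
\label{P:split}
Conditionally on $x-1<Y\le x$, the following hold.
\begin{enumerate}
\item[(a)] Given~$S$, the law of~$Y$ is $\Pow(x-1,S)$.
\item[(b)] The probability that $S=x$ is~$p_x$.
\item[(c)] Let $x>1$. Given $S<x$, the ceiling is distributed as $1+y$, where
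$y\sim\mu_{x-1}$ and an independent~$W$ are conditioned on $(1+y)W>x-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given~$Y'$, the density of~$Y$ is proportional to $y^{\beta-1}$ on $(0,1+Y')$.
This gives~(a).

For~(b), note that $Y'<x-1$ implies $Y\le x$. Therefore
\[
\PP(Y'\ge x-1,\ Y\le x)=F(x)-F(x-1)=Z(x).
\]
Given the event on the left, $Y$ is distributed as~$xW$. Hence
$\PP(S=x,\ x-1<Y\le x)=p_xZ(x)$.

In~(c) the conditioning event is $\{Y'<x-1,\ W(1+Y')>x-1\}$. It forces $Y'$ into
the window $(x-2,x-1]$, and the claim follows.
\end{proof}

Part~(c) suggests a rejection loop with a recursive call in each trial. Near
$x=\beta$ that recursion is essentially critical, and so is too slow. The remedy
is to draw an upper bound for~$y$ first, and to recurse only if the trial can
still succeed.

\medskip
\noindent{\bf Procedure} $\Ceil(x)$.
\begin{enumerate}
\item[1.] Draw~$W$. If $xW>x-1$, return~$x$. Otherwise set $a\leftarrow x-1$.
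\item[2.] Draw $y\sim\Pow(a-1,a)$ and a new~$W$. If $(1+y)W\le a$, repeat this
step.
\item[3.] Set $S\leftarrow\Ceil(a)$. If $y>S$, replace~$y$ by a new draw from
$\Pow(a-1,S)$.
\item[4.] If $(1+y)W>a$, return $1+y$. Otherwise go to step~2.
\end{enumerate}

\begin{proposition}
\label{P:ceil}
For every $x>0$, $\Ceil(x)$ halts almost surely, and its output has the law of
the ceiling given $x-1<Y\le x$.
\end{proposition}

\begin{proof}
We use induction on~$\lceil x\rceil$. For $x\le1$, step~1 returns~$x$, as it
should. For $x>1$, suppose first that the test in step~2 is omitted. Given~$S$,
the value of~$y$ after step~3 has law $\Pow(a-1,S)$. By the induction hypothesis
and Proposition~\ref{P:split}(a), it therefore has law~$\mu_a$, and it is
independent of~$W$. The output is then correct by
Proposition~\ref{P:split}(b) and~(c). Since step~3 never increases~$y$, the test
in step~2 discards only trials that would have failed in step~4.
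\end{proof}

We need a weighted version of~$\mu_x$. Define
\[
M(x):=\int_{x-1}^x(y-x+1)f(y)\,dy,\qquad m(x):=\frac{M(x)}{Z(x)}\in(0,1),
\]
and the explicit function
\begin{equation}
\label{cdef}
\begin{split}
c(x):=\EE\,(xW-x+1)^+&=\int_0^1\bigl[1-(1-v/x)_+^\beta\bigr]\,dv\\
&=1-\frac{x}{\beta+1}\bigl[1-(1-1/x)_+^{\beta+1}\bigr].
\end{split}
\end{equation}

\medskip
\noindent{\bf Procedure} $\Bias(x)$.
\begin{enumerate}
\item[1.] Set $S\leftarrow\Ceil(x)$, and draw $y\sim\Pow(x-1,S)$ and~$U$.
Repeat until $U<y-x+1$.
\item[2.] Return~$y$. Also \emph{raise a flag} if step~1 needed more than one
pass and the last pass had $S=x$.
\end{enumerate}

\begin{proposition}
\label{P:bias}
The output of $\Bias(x)$ has density $(y-x+1)f(y)/M(x)$ on $(x-1,x]$. The flag
is raised with probability $c(x)\,(1/m(x)-1)$.
\end{proposition}

\begin{proof}
In each pass $y\sim\mu_x$, which gives the first claim. A pass succeeds with
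probability $m(x)$, and it succeeds with $S=x$ with probability $c(x)$. So the
flag has probability $\sum_{n\ge1}(1-m(x))^n c(x)$.
\end{proof}

For later use, the inequality $(1-v/x)_+^\beta\le e^{-\beta v/x}$ shows that for
$0<x\le5\beta/4$ we have
\begin{equation}
\label{numbers}
\begin{gathered}
1-p_x\le e^{-4/5}<0.45,\\
m(x)\ge c(x)\ge\int_0^1(1-e^{-4v/5})\,dv>0.3 .
\end{gathered}
\end{equation}

\section{A dominating gamma density}
\label{S:gamma}

The function $2M$ is the density of $Y+V$, where $V$ is independent of~$Y$ with
density $2(1-v)$ on $(0,1)$. We compare it with the gamma density
\[
g(x):=\frac{x^\beta e^{-x}}{\Gamma(\beta+1)}=g(\beta)\,e^{-I(x)}.
\]
Here, writing $J_x$ for the interval with endpoints $\beta$ and~$x$,
\[
I(x):=x-\beta-\beta\ln\frac{x}{\beta}=\int_{J_x}\frac{|t-\beta|}{t}\,dt .
\]
Stirling's formula gives
\begin{equation}
\label{stirling}
e^{-1/(12\beta)}(2\pi\beta)^{-1/2}\le g(\beta)\le(2\pi\beta)^{-1/2}.
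\end{equation}

\begin{proposition}
\label{P:gamma}
For all $x>0$,
\begin{equation}
\label{ratio}
\frac{M(x)}{M(\beta)}=\frac{g(x)}{g(\beta)}
\exp\left[-\int_{J_x}\frac{|t-\beta|}{t}\Bigl(\frac1{m(t)}-1\Bigr)dt\right].
\end{equation}
Moreover,
\begin{equation}
\label{kappa}
\frac{g(\beta)}{2M(\beta)}\ge\frac{e^{-1/(12\beta)}}{\sqrt\pi}.
\end{equation}
\end{proposition}

\begin{proof}
Integration by parts gives $M(x)=F(x)-\int_{x-1}^xF(y)\,dy$. Hence,
by~\eqref{volterra},
\begin{equation}
\label{Mprime}
M'(x)=f(x)-Z(x)=-\frac{x-\beta}{x}\,Z(x)=-\frac{x-\beta}{\beta}\,f(x).
\end{equation}
Thus $(\ln M)'(x)=-(x-\beta)/(x\,m(x))$, while $(\ln g)'(x)=-(x-\beta)/x$.
Subtracting and integrating from~$\beta$ to~$x$ yields~\eqref{ratio}.

Next, integrate~\eqref{Mprime} over $(\beta,\infty)$ and use fact~(ii):
\[
M(\beta)=\frac{\EE\,(Y-\beta)^+}{\beta}=\frac{\EE\,|Y-\beta|}{2\beta}
\le\frac{1}{2\sqrt{2\beta}} .
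\]
Together with~\eqref{stirling}, this proves~\eqref{kappa}.
\end{proof}

\section{A perfect sampling algorithm for all parameter values}
\label{S:algo}

If $1/2<\beta<20$, we use fact~(i) and add $\lceil2\beta\rceil\le40$ independent
variates, each with parameter $\beta/\lceil2\beta\rceil\in(1/4,1/2]$. In the
two remaining cases set
\[
b:=\begin{cases}1&\text{if }\beta\le1/2,\\ 6\beta/5&\text{if }\beta\ge20,\end{cases}
\qquad\qquad \rho:=\beta/b\le5/6 .
\]
We first describe a procedure $\Core$ that either fails or returns a sample
of~$Y$ given $Y\le b$. For $\beta\le1/2$ it simply returns~$W$. For $\beta\ge20$
it is as follows.

\medskip
\noindent{\bf Procedure} $\Core$.
\begin{enumerate}
\item[1.] Draw $X$ with density~$g$. If $X>b+1$, fail.
\item[2.] Generate a Poisson process on~$J_X$ with intensity
$|t-\beta|/(t\,c(t))$. Run $\Bias(t)$ independently at each of its points~$t$.
If any flag is raised, fail.
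\item[3.] Set $y\leftarrow\Bias(X)$, ignoring the flag. If $y>b$, fail.
Otherwise return~$y$.
\end{enumerate}
\medskip

Since $b+1\le5\beta/4$, the bounds~\eqref{numbers} apply to every call of
$\Bias$ and $\Ceil$.

For step~1 we use the gamma generator of Cheng~\cite{Cheng}; see also
\cite[Section~IX.3]{Dev86}. For any shape parameter greater than~$1$, this is a
rejection method with at most $4/e$ trials on average. Each trial uses two
uniform variates and a bounded number of elementary operations.

The Poisson process in step~2 is obtained by thinning. Put
$\gamma:=|X-\beta|/0.3$. Start from $\max(X,\beta)$ and multiply repeatedly by
independent copies of $U^{1/\gamma}$ until the result leaves~$J_X$. The points
so found in~$J_X$, which we call \emph{candidates}, form a Poisson process of
intensity $\gamma/t$. Keep the candidate~$t$ with probability
\begin{equation}
\label{keep}
\frac{0.3}{c(t)}\cdot\frac{|t-\beta|}{|X-\beta|}\le1 .
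\end{equation}

\begin{proposition}
\label{P:core}
There is a number $\kappa\ge0.56$ such that $\Core$ returns a value in~$dy$ with
probability $\kappa f(y)\one(y\le b)\,dy$.
\end{proposition}

\begin{proof}
For $\beta\le1/2$ this holds with $\kappa=1/F(1)\ge1$, by fact~(iii). Let
$\beta\ge20$. Given $X=x$, Proposition~\ref{P:bias} shows that the flagged
points form a Poisson process on~$J_x$ whose intensity is the integrand
in~\eqref{ratio}. So step~2 is passed with probability
$M(x)g(\beta)/(M(\beta)g(x))$. The pair $(X,y)$ in step~3 therefore has
subprobability density
\[
g(x)\cdot\frac{M(x)g(\beta)}{M(\beta)g(x)}\cdot\frac{(y-x+1)f(y)}{M(x)}
=\frac{g(\beta)}{M(\beta)}\,(y-x+1)f(y)
\]
on $\{x-1<y\le x\le b+1\}$. For $y\le b$, the variable~$x$ ranges over all of
$[y,y+1)$. Integrating it out gives the claim with
$\kappa=g(\beta)/(2M(\beta))$, and $\kappa\ge0.56$ by~\eqref{kappa}.
\end{proof}

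The complete algorithm adds the right tail. It proceeds in independent
\emph{rounds}.

\medskip
\noindent{\bf Main algorithm.}
\begin{enumerate}
\item[1.] Run $\Core$. If it fails, begin a new round. Otherwise call its
output~$y$.
\item[2.] With probability $1-\rho$, output~$y$ and stop.
\item[3.] Set $y\leftarrow y+U$. If $y>b$, go to step~2 with probability $b/y$.
In all other cases begin a new round.
\end{enumerate}

\begin{proposition}
\label{P:correct}
Each round produces an output with probability $\kappa(1-\rho)$, and the output
has density~$f$.
\end{proposition}

\begin{proof}
For integrable~$h$, define
\[
(Ah)(y):=\one(y>b)\,\frac\beta y\int_{y-1}^y h(u)\,du .
\]
Then $\|Ah\|_1\le\rho\|h\|_1$. With $f_0:=f\one_{(0,b]}$,
equation~\eqref{volterra} says that $f=f_0+Af$, whence
$f=\sum_{n\ge0}A^nf_0$. Since $\rho\cdot b/y=\beta/y$, the value of~$y$ at the
$(n+1)$st visit to step~2 within a round has subprobability density
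$\kappa A^nf_0$. So the output of a round has subprobability density
$(1-\rho)\kappa f$.
\end{proof}

\section{A uniform bound on the running time}
\label{S:time}

\begin{theorem}
\label{T:main}
For every $0<\beta<\infty$, the algorithm of Section~\ref{S:algo} returns a
Vervaat perpetuity with parameter~$\beta$. If $T$ is the number of uniform
variates that it draws, then
\[
\EE\,T\le5300\qquad\text{and}\qquad \PP(T>n)\le Ce^{-n/C}\quad(n\ge0),
\]
where $C$ is an absolute constant. In the elementary model, the total number of
operations is at most an absolute constant times~$T$.
\end{theorem}

We have not tried to optimize the constant, and we make no claim that the
algorithm is the fastest available for moderate~$\beta$.

In this section, \emph{cost} means the number of uniform variates drawn. Call a
family of costs~$K$ \emph{light} if $\sup\EE\,z^K<\infty$ for some $z>1$. By
Jensen's inequality, $\sup\EE\,z^K$ then tends to~$1$ as $z\downarrow1$. By
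H\"older's inequality, a sum of boundedly many light costs is light.

\begin{lemma}
\label{L:restart}
Suppose that independent, identically distributed trials are run until one
succeeds. Let a trial have cost~$K$ and success probability~$q$, and let $K^*$
be the total cost. Then $\EE\,K^*=\EE\,K/q$. If $z\ge1$ and
$\delta:=\EE\,z^K-1<q$, then
\[
\EE\,z^{K^*}\le1+\frac{\delta}{q-\delta}.
\]
In particular, if $K$ is light and $q$ is bounded away from~$0$, then $K^*$ is
light.
\end{lemma}

\begin{proof}
The first claim is Wald's identity. For the second, let
$v:=\EE[z^K;\text{failure}]$, so that $v\le1+\delta-q<1$. Summing over the
number of failures gives
$\EE\,z^{K^*}=(1+\delta-v)/(1-v)=1+\delta/(1-v)$.
\end{proof}

\begin{lemma}
\label{L:window}
Over all $\beta\ge20$ and $0<x\le5\beta/4$, the cost of $\Bias(x)$ is light and
has mean at most~$134$.
\end{lemma}

\begin{proof}
For $x>1$, let $B_x$ be the cost of steps 2--4 of $\Ceil(x)$, given that they
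are reached. For $x\le1$ they are never reached, and we put $B_x:=0$. With
$z:=1.001^{1/4}$, we show by induction on $\lceil x\rceil$ that
\begin{equation}
\label{induct}
\EE\,B_x\le82\qquad\text{and}\qquad\EE\,z^{B_x}\le1.1 .
\end{equation}

Let $x>1$ and $a=x-1$. A trial begins with each execution of step~2. Let $s$ be
the probability that it proceeds to step~3. In step~2, the variable $v:=1+y-a$
has a nondecreasing density on $(0,1]$, so it is stochastically larger
than~$U$. Given~$v$, the trial proceeds with probability
\[
1-\Bigl(1-\frac{v}{a+v}\Bigr)^\beta\ge1-e^{-\beta v/x}\ge1-e^{-4v/5}.
\]
Hence $s\ge0.3$, as in~\eqref{numbers}.

If the trial proceeds, then with conditional probability $p_a\ge0.55$ the call
$\Ceil(a)$ returns~$a$ at once. In that case $y$ is unchanged and the trial
succeeds. So the success probability is $q\ge0.55s$. With the remaining
conditional probability, which is at most $0.45$, there is a further cost~$B_a$
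and at most one new draw of~$y$. The cost~$K$ of a trial therefore satisfies
\begin{align*}
\EE\,K&\le2+s(1+0.45\cdot83),\\
\EE\,z^K-1&\le z^4(1+0.45s\cdot0.1)-1\le0.05s,
\end{align*}
where the last inequality uses $s\ge0.3$. Lemma~\ref{L:restart} now gives
\[
\EE\,B_x\le\frac{2/0.3+38.35}{0.55}<82,\qquad
\EE\,z^{B_x}\le1+\frac{0.05}{0.55-0.05}=1.1 ,
\]
which proves~\eqref{induct}.

It follows that one pass of $\Bias(x)$ has light cost, with mean at most
$1+0.45\cdot82+2<40$. The pass succeeds with probability $m(x)\ge0.3$. A second
application of Lemma~\ref{L:restart} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Correctness is Proposition~\ref{P:correct}. The count of operations is clear,
since only boundedly many operations are charged to each draw.

In one round, the number of visits to step~2 of the main algorithm is dominated
by a geometric variable with mean $1/(1-\rho)$. Each visit accounts for at most
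three draws. For $\beta\le1/2$, a round thus has light cost with mean at
most~$7$, and it succeeds with probability at least~$1/2$. So $T$ is light with
$\EE\,T\le14$. For $1/2<\beta<20$ it follows that $T$ is light with
$\EE\,T\le560$.

Now let $\beta\ge20$, and let $X$ have density~$g$. Replacing $(\beta,x)$ by
$(\beta/2,x/2)$ halves $I(x)$. Applying~\eqref{stirling} at~$\beta$ and
at~$\beta/2$, we find
\begin{equation}
\label{Imoment}
\EE\,e^{I(X)/2}=g(\beta)\int_0^\infty e^{-I(x)/2}\,dx
\le\sqrt2\,e^{1/(6\beta)}<1.43 .
\end{equation}
By Jensen's inequality, $\EE\,I(X)<0.72$.

Given $X=x\le b+1$, the number of candidates is Poisson with mean $L(x)/0.3$,
where $L(x):=(x-\beta)\ln(x/\beta)$. We claim that $L(x)\le3I(x)$. For
$x<\beta$, put $r:=1-x/\beta$; then
\[
L(x)=\beta\sum_{k\ge2}\frac{r^k}{k-1}\le2\beta\sum_{k\ge2}\frac{r^k}{k}=2I(x).
\]
For $\beta\le x\le5\beta/4$, use $L(x)\le(x-\beta)^2/\beta$ and
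$I(x)\ge(x-\beta)^2/(2x)$. So the conditional mean number of candidates is at
most $10I(x)$. The conditional mean number of points kept is at most
$I(x)/0.3$.

We add the mean costs of the gamma variate, the Poisson process, the calls of
$\Bias$, and steps 2--3 of the main algorithm. The mean cost of a round is at
most
\[
3+(1+2\cdot7.2)+(2.4+1)\cdot134+18=492 .
\]
A round succeeds with probability at least $0.56/6$. Hence $\EE\,T<5300$.

For the tail bound, Lemma~\ref{L:window} lets us choose an absolute $z>1$ such
that the cost~$K$ of any one candidate, including its possible call of $\Bias$,
satisfies $\EE\,z^K\le1.05$ given the location of the candidate. Given~$X$, the
cost $K'$ of step~2 of $\Core$ then satisfies
\[
\EE[z^{K'}\mid X]\le z\exp(0.05\cdot10I(X))=z\,e^{I(X)/2}.
\]
By~\eqref{Imoment}, $K'$ is light. So are the costs of the gamma variate, of
$\Bias(X)$, and of steps 2--3 of the main algorithm. Thus the cost of a round is
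light, and $T$ is light by Lemma~\ref{L:restart}. Markov's inequality gives the
stated bound.
\end{proof}

\section{The optimal running time with arithmetic alone}
\label{S:arith}

Recall $\ell(\beta)$ from~\eqref{ell}. All implied constants in this section are
absolute.

\begin{theorem}
\label{T:arith}
The following hold in the arithmetic model.
\begin{enumerate}
\item[(a)] There is a perfect sampler for the Vervaat perpetuities that uses
$O(\ell(\beta))$ operations on average. For $\beta\ge1/2$ it uses $O(1)$
operations on average once a number $\sigma\in[\sqrt\beta,2\sqrt\beta]$ is
available.
\item[(b)] For every~$\beta$, any algorithm whose output is within total
variation distance $1/4$ of~$Y$ uses $\Omega(\ell(\beta))$ operations on
average.
\end{enumerate}
\end{theorem}

So for large~$\beta$ the only unavoidable growth is the one-time price of a
rough square root, and giving up exactness does not reduce its order.

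\subsection{The upper bound}

\begin{lemma}
\label{L:approx}
Let $\gamma\ge1$. Suppose that either $j=1$ and $0\le r<1$, or $j=2$ and
$-1/4\le r<1$. Put $v:=\gamma\sum_{k\ge j}r^k/k$. Then $e^{-v}$ can be computed
to within $2^{-n}$ in $O(n)$ arithmetic operations and comparisons.
\end{lemma}

\begin{proof}
If $|r|\le1/2$, then $v\ge\gamma|r|^j/4$. Return~$0$ if $\gamma|r|^j>4n$.
Otherwise $O(n)$ terms of the series give~$v$ to within $2^{-n-1}$.

If $r>1/2$, then $v\ge\gamma/8$ and $e^{-v}\le e(1-r)$. Return~$0$ if
$\gamma>8n$ or $1-r<2^{-n-2}$. Otherwise $O(n)$ doublings express $1-r$ as
$2^{-i}u$ with $1/2\le u<1$. Then $O(n)$ terms of the series for $\ln u$ and
$\ln2$ give $\ln(1-r)$ accurately enough to find~$v$ to within $2^{-n-1}$.

In either case, let $\hat v\ge0$ be the approximation. Return~$0$ if
$\hat v>n+1$, and otherwise sum $O(n)$ terms of the Taylor series for
$e^{-\hat v}$.
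\end{proof}

The lemma covers $(1-r)^\gamma$, by taking $j=1$. It also covers $e^{-I(x)}$ for
$\beta\ge1$ and $0<x\le5\beta/4$, by taking $j=2$, $\gamma=\beta$, and
$r=1-x/\beta$.

\begin{proof}[Proof of Theorem~\ref{T:arith}(a)]
Suppose that $K\ge1$ and that a probability~$\theta$ can be computed to within
$K2^{-n}$ in $O(n)$ operations. To decide whether $U<\theta$, try $n=1,2,\dots$
in turn. The question remains open after stage~$n$ with probability at most
$4K2^{-n}$, so the expected number of operations is $O(\ln^2(2K))$. We use this
device to implement the four kinds of nonarithmetic step in
Section~\ref{S:algo}.

\emph{Thinning.} By~\eqref{cdef}, \eqref{numbers}, and Lemma~\ref{L:approx}, the
device applies to~\eqref{keep} with $K=O(1)$.

\emph{Power laws.} Let $\gamma\ge2$. To sample the density proportional to
$y^{\gamma-1}$ on $(u^+,v]$, write $y=v(1-2s/(\gamma-1))$. On an interval
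$[0,s_0)$, the density of~$s$ is then proportional to
\[
\Bigl(1-\frac{2s}{\gamma-1}\Bigr)^{\gamma-1}\le e^{-2s}\le(1+s)^{-2}.
\]
Use rejection, with proposal density proportional to $(1+s)^{-2}$ on $[0,s_0)$.
Inversion for this proposal needs only arithmetic. With probability at
least~$1/5$ we have $s\le1/4$, and then the acceptance probability is at least
$1-2s\ge1/2$. The device applies with $K=(1+s)^2$, and $\EE\ln^2(2K)$ is
bounded. So the expected number of operations is $O(1)$. This handles every
draw of~$W$ or from $\Pow$ when $\beta\ge20$.

\emph{Other powers of~$U$.} For $\gamma\ge2$, the law of $U^{1/\gamma}$ has just
been treated. For $\gamma<2$, double~$\gamma$ until it is at least~$2$, draw a
variate, and square it once for each doubling. This takes
$O(1+\ln^+(1/\gamma))$ operations on average, which proves~(a) for $\beta<20$.

\emph{The gamma variate.} We may draw $X$ conditioned on $X\le b+1$, since this
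only skips rounds that fail at once. Propose $X=\beta\pm\sigma s$, with a fair
sign and $s=1/U-1$, so that $s$ has density $(1+s)^{-2}$. Reject unless
$0<X\le b+1$. In that range $I(X)\ge0.4(X-\beta)^2/\beta\ge0.4s^2$, and we
accept with probability
\[
\tfrac15(1+s)^2e^{-I(X)}\le\tfrac15(2+2s^2)e^{-0.4s^2}\le1 .
\]
If $s\le1/4$, then $|X-\beta|\le\sqrt\beta/2\le\beta/8$, so that $X$ is in range
and $I(X)\le1/7$. The acceptance rate is therefore bounded below, and the
expected number of operations is $O(1)$ as before.

Let $\beta\ge20$. By Section~\ref{S:time}, the expected number of all these
steps is bounded. Each has bounded expected cost given the past, except for the
draws of $U^{1/\gamma}$ with $\gamma=|X-\beta|/0.3<2$. Given such an~$X$, the
expected number of these draws is bounded. As $X$ has a uniformly bounded
density, $\EE\ln^+(1/|X-\beta|)$ is bounded too. The total is thus $O(1)$
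given~$\sigma$.

It remains to find~$\sigma$. Form $2,2^2,2^4,\dots$ until $\beta$ is exceeded.
Set $\tau\leftarrow1$, go through this list in decreasing order, and multiply
$\tau$ by an entry whenever the new value would satisfy $\tau^2\le\beta$. This
finds the largest power of two not exceeding $\sqrt\beta$ in $O(\ln\ln\beta)$
operations. Take $\sigma=2\tau$.
\end{proof}

\subsection{The lower bound}

A short computation can reach only a few orders of magnitude, and we show that
these miss most of the law of~$Y$ or of $Y-\beta$. For a real polynomial~$P$,
let $H(P)$ be the largest absolute value of a coefficient.

\begin{lemma}
\label{L:poly}
Let $P\ne0$ be a real polynomial in $d$ variables, of degree at most $D\ge1$ in
each. Let $U_1,\dots,U_d$ be independent and uniform on $(0,1)$, and let
$0<\delta\le1$. With probability at least $1-2dD\delta$,
\[
\bigl|\ln|P(U_1,\dots,U_d)|-\ln H(P)\bigr|\le dD\ln(3/\delta).
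\]
\end{lemma}

\begin{proof}
The upper bound follows from $|P|\le(D+1)^dH(P)$ on the unit cube. For the lower
bound, first let $d=1$ and write $P(u)=\alpha\prod_i(u-z_i)$, so that
$H(P)\le|\alpha|\prod_i(1+|z_i|)$. Outside a set of measure at most $2D\delta$,
every $|u-z_i|$ is at least~$\delta$. In that case
\[
1+|z_i|\le2+|u-z_i|\le(3/\delta)|u-z_i| ,
\]
and so $|P(u)|\ge(\delta/3)^DH(P)$.

For $d>1$, write $P=\sum_jP_j(u_1,\dots,u_{d-1})u_d^j$ and choose~$j$ with
$H(P_j)=H(P)$. Apply the induction hypothesis to~$P_j$, and then the case $d=1$
conditionally on $U_1,\dots,U_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arith}(b)]
Fix~$\beta$ and an algorithm using $N<\infty$ operations on average. A constant
output is at distance~$1$ from~$Y$, so $N\ge1$. Put $d:=\lceil2N\rceil+1$ and
$D:=2^d$. It suffices to prove that $d=\Omega(\ln(1/\beta))$ for all
sufficiently small~$\beta$ and that $d=\Omega(\ln\ln\beta)$ for all sufficiently
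large~$\beta$.

Let $R$ be the output in the first case, and the output minus~$\beta$ in the
second. With probability at least~$1/2$, $R$ is computed within~$d$ operations.
Each comparison has at most three outcomes, so there are at most $3^d$
computation paths of that length. Along each path $R=P/Q$, where $P$ and~$Q$ are
polynomials in $\beta,U_1,\dots,U_d$ with integer coefficients, and $Q$ does not
vanish when the path is followed. One operation at most doubles the degrees. It
also changes a bound~$h$ on the sums of the absolute values of the coefficients
into at most~$2h^2$. So $P$ and $Q$ have degree at most~$D$ and absolute
coefficient sum at most~$2^D$.

Now regard $P$ and~$Q$ as real polynomials in $U_1,\dots,U_d$. Apply
Lemma~\ref{L:poly} to all those that are nonzero, with
\[
\delta:=\frac1{100\,d\,6^d},\qquad\Lambda:=dD\ln(3/\delta)=e^{O(d)} .
\]
The exceptional events have total probability at most
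$2\cdot3^d\cdot2dD\delta=0.04$. Let $\mathcal A$ consist of~$0$ and of all
real~$r$ such that
\[
\bigl|\ln|r|-\ln(H(P)/H(Q))\bigr|\le2\Lambda
\]
for one of the pairs with $P,Q\ne0$. Then $\PP(R\in\mathcal A)\ge0.46$. Hence
$Y$ (in the first case) or $Y-\beta$ (in the second) lies in~$\mathcal A$ with
probability greater than~$0.2$.

\emph{Small~$\beta$.} By~\eqref{volterra} we have $yf(y)\le\beta$, so the
density of $\ln Y$ is at most~$\beta$. Therefore
$0.2\le3^d\cdot4\Lambda\beta$, which gives $\ln(1/\beta)=O(d)$.

\emph{Large~$\beta$.} If $\beta<2^{D+1}$, we are done. Otherwise, each nonzero
coefficient of~$P$ is the value at~$\beta$ of an integer polynomial with
absolute coefficient sum at most $2^D\le\beta/2$. If that polynomial has
degree~$k$, the value has modulus between $\beta^k/2$ and $2^D\beta^k$. So
$\ln H(P)$ is within~$D$ of an integer multiple of $\ln\beta$, and the same is
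true of $\ln H(Q)$. Consequently, for every nonzero $r\in\mathcal A$, the number
$\ln|r|$ is within $2\Lambda+2D\le4\Lambda$ of such a multiple.

By facts (i) and~(ii) and the central limit theorem,
\[
\PP\bigl(\beta^{1/4}\le|Y-\beta|\le\beta^{3/4}\bigr)\to1
\quad\text{as }\beta\to\infty .
\]
For large~$\beta$, then, $\mathcal A$ contains a point~$r$ with
$\frac14\ln\beta\le\ln|r|\le\frac34\ln\beta$. This forces
$\ln\beta\le16\Lambda$, and so $\ln\ln\beta=O(d)$.
\end{proof}

\section{Related work}
\label{S:lit}

Proposition~\ref{P:split} rests on the scale invariance of~$W$. Fill and
Huber~\cite{FH} used the same property to build a multigamma coupler in the
sense of Murdoch and Green~\cite{MG}, and Cloud and Huber~\cite{CH} applied it
at a moving threshold. Here it is applied to the conditioned law, where the
regeneration probability~$p_x$ stays bounded below. Perfect sampling by a
subcritical local recursion appears, for spin systems, in work of Anand and
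Jerrum~\cite{AJ}.

Several other tools are borrowed. After centering, $2M$ is the density of the
zero-bias transform of Goldstein and Reinert~\cite{GR}. Realizing an acceptance
probability as the void probability of a Poisson process is the idea behind the
exact simulation of diffusions in~\cite{BPR}. Deciding a comparison from
successive approximations is the series method of~\cite{Dev86}, and
Chapter~XIV of that book uses local limit theorems to speed up the generation of
sums whose densities can be computed. The degree and height estimates in
Section~\ref{S:arith} are of a standard kind; for a related $\ln\ln$ lower bound
on the deterministic approximation of square roots, see~\cite{BMST}.

Dassios, Qu, and Lim~\cite{DQL} also treat the sums $\sum_iQ_iW_1\cdots W_i$
with independent and identically distributed payments~$Q_i$. Suppose that the
payments, which may be vectors, take $k$ values $q_j$ with
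probabilities~$\pi_j$. By fact~(i), the sum is distributed as $\sum_jq_jY_j$,
where the $Y_j$ are independent Vervaat perpetuities with parameters
$\beta\pi_j$; compare~\cite{GZ}. Theorem~\ref{T:main} then gives expected time
$O(k)$, uniformly in~$\beta$. Our results do not cover general payment laws, nor
multipliers~$W$ outside the Vervaat family. For the latter, see Blanchet and
Sigman~\cite{BS}.

\begin{thebibliography}{99}

\bibitem{AJ}
K.~Anand and M.~Jerrum.
Perfect sampling in infinite spin systems via strong spatial mixing.
\emph{SIAM J. Comput.} \textbf{51} (2022), 1280--1295.

\bibitem{BPR}
A.~Beskos, O.~Papaspiliopoulos, and G.~O. Roberts.
Retrospective exact simulation of diffusion sample paths with applications.
\emph{Bernoulli} \textbf{12} (2006), 1077--1098.

\bibitem{BS}
J.~H. Blanchet and K.~Sigman.
On exact sampling of stochastic perpetuities.
\emph{J. Appl. Probab.} \textbf{48A} (2011), 165--182.

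\bibitem{BMST}
N.~H. Bshouty, Y.~Mansour, B.~Schieber, and P.~Tiwari.
A tight bound for approximating the square root.
\emph{Inform. Process. Lett.} \textbf{63} (1997), 211--213.

\bibitem{Cheng}
R.~C.~H. Cheng.
The generation of gamma variables with non-integral shape parameter.
\emph{Appl. Statist.} \textbf{26} (1977), 71--75.

\bibitem{Chi}
Z.~Chi.
On exact sampling of nonnegative infinitely divisible random variables.
\emph{Adv. Appl. Probab.} \textbf{44} (2012), 842--873.

\bibitem{CH}
K.~Cloud and M.~Huber.
Fast perfect simulation of Vervaat perpetuities.
\emph{J. Complexity} \textbf{42} (2017), 19--30.

\bibitem{DQL}
A.~Dassios, Y.~Qu, and J.~W. Lim.
Exact simulation of generalised Vervaat perpetuities.
\emph{J. Appl. Probab.} \textbf{56} (2019), 57--75.

\bibitem{Dev86}
L.~Devroye.
\emph{Non-Uniform Random Variate Generation}.
Springer, New York, 1986.

\bibitem{Dev01}
L.~Devroye.
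Simulating perpetuities.
\emph{Methodol. Comput. Appl. Probab.} \textbf{3} (2001), 97--115.

\bibitem{DF}
L.~Devroye and O.~Fawzi.
Simulating the Dickman distribution.
\emph{Statist. Probab. Lett.} \textbf{80} (2010), 242--247.

\bibitem{FH}
J.~A. Fill and M.~Huber.
Perfect simulation of Vervaat perpetuities.
\emph{Electron. J. Probab.} \textbf{15} (2010), 96--109.

\bibitem{GR}
L.~Goldstein and G.~Reinert.
Stein's method and the zero bias transformation with application to simple
random sampling.
\emph{Ann. Appl. Probab.} \textbf{7} (1997), 935--952.

\bibitem{GZ}
M.~Grabchak and X.~Zhang.
Representation and simulation of multivariate Dickman distributions and Vervaat
perpetuities.
arXiv:2305.18634 (2023).

\bibitem{HT}
H.-K. Hwang and T.-H. Tsai.
Quickselect and the Dickman function.
\emph{Combin. Probab. Comput.} \textbf{11} (2002), 353--371.

\bibitem{MG}
D.~J. Murdoch and P.~J. Green.
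Exact sampling from a continuous state space.
\emph{Scand. J. Statist.} \textbf{25} (1998), 483--502.

\bibitem{Vervaat}
W.~Vervaat.
On a stochastic difference equation and a representation of non-negative
infinitely divisible random variables.
\emph{Adv. Appl. Probab.} \textbf{11} (1979), 750--783.

\end{thebibliography}

\end{document}
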